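\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\area}{\mathcal H^2}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title[Medians and unbounded widths]{Iterated medians and three-spheres of positive scalar curvature with large width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Montezuma's theorem that the three-sphere carries metrics of scalar curvature at least $6$ and arbitrarily large width. The metrics are explicit connected sums modelled on ternary trees. Given a sweepout, we record how full each summand is and take the iterated median of these numbers. The median vanishes at some time, and at that time the slice has area at least a constant times the depth of the tree.
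\end{abstract}

\maketitle

\section{Introduction}

A positive lower bound on the scalar curvature of a three-manifold limits the area of its stable minimal surfaces, as has been known since the work of Schoen and Yau \cite{SY}. It is natural to ask whether it also limits the width, the quantity from which min-max theory produces minimal surfaces \cite{CD}. We first recall the definition.

A \textit{sweepout} of $(S^3,g)$ is a family of surfaces $\Sigma_t=\partial\Omega_t$, $t\in[0,1]$, where the open sets $\Omega_t$ move from $\Omega_0=\varnothing$ to $\Omega_1=S^3$. For $0<t<1$ the slices are smoothly varying two-spheres, and they shrink to points at the two ends. As usual, the sets $\Omega_t$ are understood to move continuously:
\begin{equation}\label{continuity}
\vol(\Omega_s\,\triangle\,\Omega_t)\to0\quad\text{as }s\to t.
\end{equation}
Fix a set $\Lambda$ of sweepouts, customarily taken to be saturated, that is, closed under ambient isotopies. The corresponding \textit{width} is
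\[
W(S^3,g)=\inf_{\{\Sigma_t\}\in\Lambda}\ \sup_{t\in[0,1]}\area(\Sigma_t),
\]
where $\area$ denotes area with respect to $g$.

For the standard choice of $\Lambda$, Marques and Neves \cite{MN} showed that $W(S^3,g)\le4\pi$ when $g$ has positive Ricci curvature and scalar curvature $R\ge6$. Montezuma \cite{Mo} discovered that no upper bound survives once the Ricci hypothesis is dropped. Our aim is to give a simpler proof of his theorem.

\subsection*{Theorem A}
\textit{There are a constant $c>0$ and Riemannian metrics $g_1,g_2,\dots$ on $S^3$, all with $R\ge6$, such that every sweepout of $(S^3,g_n)$ has a slice of area at least $cn$. In particular, given $m>0$, we have $W(S^3,g_n)\ge m$ for every $\Lambda$ as soon as $n\ge m/c$.}

\subsubsection*{Remark}
As in \cite{Mo}, the curvature tensors of the $g_n$ are bounded independently of $n$. The proof uses only \eqref{continuity} and the values of $\Omega_0$ and $\Omega_1$, so the slices may be disconnected or have any genus.

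\medskip

Two ingredients are taken from \cite{Mo}. The first is to join round spheres along a tree by identical necks of positive scalar curvature, in the manner of Gromov and Lawson \cite{GL}. The second is to gain a fixed amount of area from the relative isoperimetric inequality whenever a fairly full sphere is adjacent to a fairly empty one.

The difficulty is to find a time at which there are many such pairs. Montezuma stops the sweepout when a specially chosen number of leaves of a binary tree have been filled to a given level. He then studies all $2$-colorings with that many black leaves, by an induction with several parity cases. His second proof goes through the isoperimetric profile and a count of colorings. We stop instead when an \emph{iterated median} vanishes. Such a time exists by the intermediate value theorem, and the required pairs can be read off from the definition of the median, one for each level of the tree. No counting or arithmetic is involved. We also write the neck down explicitly, so that the relative isoperimetric inequality is the only nonelementary result we quote.

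Trees were used earlier by Frankel and Katz \cite{FK} and by Liokumovich \cite{Li} to build surfaces that are hard to sweep out. The trees in \cite{Li} are ternary, and the estimate there rests on the arithmetic of powers of $3$. The principle behind our induction, that three hard branches make a harder tree, goes back to Parsons' work on graph searching \cite{Pa}. The iterated median is the real-valued form of the familiar recursive majority function; it appears, for instance, in \cite{DI}. We have not seen it used to select a slice of a sweepout.

\subsection*{Organization}
Section \ref{comb} contains the one combinatorial lemma we need, Section \ref{examples} defines the metrics, and Section \ref{width} proves Theorem A. Section \ref{profile} is a supplement, not used for Theorem A. It recovers for our metrics the other geometric result of \cite{Mo}, that the isoperimetric profiles are unbounded.

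\section{A combinatorial lemma}\label{comb}

Let $T_0$ be a single node, its root. For $n\ge1$, let $T_n$ consist of a new root joined to the roots of three copies of $T_{n-1}$, called its \textit{branches}.

\subsection{Definition}
Let $f$ be a real function on the nodes of $T_n$. An edge $uv$ is \textit{crossing} if $f(u)f(v)\le0$. The \textit{iterated median} $\mu(f)$ is the only value of $f$ when $n=0$. For $n\ge1$ it is
\[
\mu(f)=\med\big(\mu(f^1),\mu(f^2),\mu(f^3)\big),
\]
where $f^1,f^2,f^3$ are the restrictions of $f$ to the branches, and $\med$ is the middle one of three numbers.

The median of three numbers is one of them and depends continuously on them. Hence $\mu(f)$ is one of the values of $f$ and depends continuously on $f$.

\subsection{Lemma}\label{median}
\textit{If $\mu(f)=0$, then $T_n$ has $n$ crossing edges, no two of which share a node.}

\begin{proof}
We use induction, the case $n=0$ being trivial. For $n\ge1$, number the branches so that
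\[
\mu(f^1)\le\mu(f^2)=0\le\mu(f^3).
\]
By induction, the second branch contains $n-1$ disjoint crossing edges. The first branch has a node where $f\le0$, and the third has a node where $f\ge0$. The path joining these two nodes contains a crossing edge, and it avoids the second branch.
\end{proof}

\section{The examples}\label{examples}

\subsection{The neck}
Let $h$ be the unit round metric on $S^2$. Choose a smooth function $w:[0,11]\to[0,\frac45]$ with
\[
w(s)=\tanh s\ \text{ on }[0,1],\qquad w=0\ \text{ on }[10,11],\qquad w'\ge-\tfrac1{10}.
\]
This is possible because $\tanh1<\frac45$, and a descent from $\frac45$ to $0$ with slope $-\frac1{10}$ takes length $8<9$. Put $\varphi(s)=\int_0^sw$, and give $[0,11]\times S^2$ the metric
\begin{equation}\label{neck}
e^{-2\varphi(s)}(ds^2+h).
\end{equation}
It equals $(\cosh s)^{-2}(ds^2+h)$ for $s\le1$ and is a product for $s\ge10$. By the formula for a conformal change, its scalar curvature is
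\[
R=2e^{2\varphi}\,(1-w^2+2w')\ \ge\ 2\left(1-\tfrac{16}{25}-\tfrac15\right)=\tfrac8{25}.
\]

\subsection{The blocks}
In the unit sphere $S^3\subset\R^4$, the four caps $\{x_i\ge\tanh1\}$ are disjoint, since $\tanh1>1/\sqrt2$. Away from the center of the $i$-th cap, write $x_i=\tanh s$, and write the other three coordinates as $\theta/\cosh s$ with $\theta\in S^2$. The round metric becomes $(\cosh s)^{-2}(ds^2+h)$. We may therefore replace this cap smoothly by the part $[1,11]\times S^2$ of the neck \eqref{neck}.

Let $P_k$ be the result of replacing the first $k$ caps, $1\le k\le4$, and then multiplying the metric by $\frac1{20}$. The \textit{block} $P_k$ is a three-sphere with $k$ balls removed, and it has $R\ge20\cdot\frac8{25}>6$. Near each boundary sphere its metric is the same round cylinder.

\subsection{The metric $g_n$}
Let $n\ge1$. For each node $v$ of $T_n$ take a copy $B_v$ of $P_k$, where $k\le4$ is the degree of $v$. For each edge $uv$, glue a boundary sphere of $B_u$ to one of $B_v$ by the identity in the coordinate $\theta$, using every boundary sphere once. Since $T_n$ is a tree, the result is a connected sum of three-spheres, hence diffeomorphic to $S^3$. The metrics of the blocks fit together to a smooth metric $g_n$ with $R\ge6$.

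The blocks $B_v$, and the unions $B_u\cup B_v$ over edges $uv$, fall into finitely many isometry classes, all taken from a list that does not depend on $n$. In particular, the curvature of $g_n$ is uniformly bounded.

\section{Estimating the width}\label{width}

We use the relative isoperimetric inequality in the following form. Let $K$ be a compact connected domain with smooth boundary in a Riemannian three-manifold. There is a constant $C$, depending only on the isometry class of $K$, such that every open set $\Omega$ satisfies
\begin{equation}\label{isop}
\min\{\vol(K\cap\Omega),\ \vol(K\setminus\Omega)\}\le C\,\area(\partial\Omega\cap\inte K).
\end{equation}
This is the standard Poincar\'e inequality $\inf_{a\in\R}\int_K|\psi-a|\le C\int_{\inte K}|D\psi|$ for functions of bounded variation, applied to the indicator function of $\Omega$. (See \cite[Section 3.4]{AFP}; the compactness proof given there for Euclidean domains applies equally to $K$.)

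Fix one $C$ that works for all blocks and all unions of two adjacent blocks. Let $\nu$ be the least volume of a block, and put $c=\nu/(2C)$. These constants do not depend on $n$. For an open set $\Omega\subset(S^3,g_n)$, define a function on the nodes of $T_n$ by
\[
f_\Omega(v)=\frac{\vol(B_v\cap\Omega)}{\vol(B_v)}-\frac12.
\]
If $uv$ is crossing for $f_\Omega$, then $\Omega$ contains at least half of one of the blocks $B_u,B_v$ and misses at least half of the other. Thus \eqref{isop}, with $K=B_u\cup B_v$, gives
\begin{equation}\label{edge}
\area\big(\partial\Omega\cap\inte(B_u\cup B_v)\big)\ge c.
\end{equation}

\begin{proof}[Proof of Theorem A]
Let $\Sigma_t=\partial\Omega_t$ be a sweepout of $(S^3,g_n)$. By \eqref{continuity}, the function $t\mapsto\mu(f_{\Omega_t})$ is continuous. It equals $-\frac12$ at $t=0$ and $\frac12$ at $t=1$, so it vanishes at some $t_0\in(0,1)$. Lemma \ref{median} gives $n$ disjoint edges that are crossing for $f_{\Omega_{t_0}}$. The corresponding regions $B_u\cup B_v$ have disjoint interiors, and adding \eqref{edge} over them yields $\area(\Sigma_{t_0})\ge cn$.
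\end{proof}

\subsection{Remark}
The argument also covers the original metrics of \cite{Mo}, which are modelled on binary trees. In the binary tree of depth $2n$, take as branches three of the four subtrees rooted two levels below the root. A path between two of them avoids the third, so Lemma \ref{median} holds with the same proof. Hence the metric of \cite{Mo} of depth $d$ has width at least a constant times $\lfloor d/2\rfloor$, which gives \cite[Theorem 4.1]{Mo}.

\section{The isoperimetric profiles}\label{profile}

The isoperimetric profile of a metric assigns to each volume the infimum of $\area(\partial\Omega)$ over the open sets $\Omega$ of that volume. We show that at half the total volume, the profile of $g_n$ grows at least linearly in $n$. We approximate $\Omega$ by a union of blocks, as in \cite[Section 5]{Mo}, and reduce to signed sums of powers of $3$, as in \cite{Li}. These sums are then handled by one subadditive function, of a type known in edge-isoperimetric problems \cite{Lev}.

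\subsection{Proposition}
\textit{There is a constant $C'$, independent of $n$, such that every open set $\Omega$ containing exactly half the volume of $(S^3,g_n)$ satisfies $\area(\partial\Omega)\ge n/C'-1$.}

\begin{proof}
Let $A=\area(\partial\Omega)$, which we may assume finite. Implied constants will be independent of $n$ and $\Omega$. Let $E$ be the union of the blocks with $f_\Omega\ge0$. Adding \eqref{isop} over all blocks gives $|\vol\Omega-\vol E|\le CA$. Let $e_1,\dots,e_N$ be the edges that join a block of $E$ to a block not in $E$. They are crossing, and each node lies on at most four edges, so \eqref{edge} gives $cN\le4A$.

Let $V_j$ be the total volume of the blocks belonging to a node at height $j$ above the leaves and to its descendants. Then $V_0=\vol P_1$, $V_j=3V_{j-1}+\vol P_4$ for $0<j<n$, and $V_n=3V_{n-1}+\vol P_3$. Hence
\[
V_j=\lambda3^j+O(1),\qquad\text{where }\lambda=\vol P_1+\tfrac12\vol P_4.
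\]
Along a path down from the root, membership in $E$ changes exactly at the edges $e_i$. Therefore $\vol E=\varepsilon V_n+\sum_{i=1}^N\pm V_{j_i}$, where $\varepsilon\in\{0,1\}$ and $j_i$ is the height of the lower end of $e_i$. Since $\vol\Omega=V_n/2$ and $N=O(A)$, we obtain
\begin{equation}\label{powers}
\frac{3^n}2=\varepsilon3^n+\sum_{i=1}^N\pm3^{j_i}+O(A+1).
\end{equation}

The function $\rho(x)=\sum_{k=1}^n\dist(3^{-k}x,\Z)$ is even and subadditive. It satisfies $\rho(x)\le|x|/2$, and $\rho(3^j)\le\sum_{k>j}3^{j-k}=\frac12$ for every integer $j\ge0$. Powers of $3$ are odd, so $\rho(3^n/2)=n/2$. Applying $\rho$ to \eqref{powers} gives
\[
\frac n2\le\frac{N+1}2+O(A+1)=O(A+1).\qedhere
\]
\end{proof}

\end{document}
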